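\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rmk}{\noindent{\bf Remark: }}

\begin{document}

\title{On the regularity of products of ideals: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sidman's theorem that $\reg(IJ) \leq \reg(I)+\reg(J)$ for homogeneous ideals with finitely many common zeros in projective space. The proof works directly with minimal free resolutions, and needs neither sheaf cohomology nor local cohomology. The same argument also gives Caviglia's bound for tensor products.
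\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is any field, $S$ is the polynomial ring $k[x_0,\ldots,x_n]$ with its standard grading, and $\mm=(x_0,\ldots,x_n)$.

Castelnuovo-Mumford regularity bounds the degrees of the generators of an ideal and of all its syzygies. Generators for a product of ideals are obtained by multiplying generators of the factors, but the product can have syzygies of unexpectedly high degree. Sidman \cite[Theorem 1.8]{sidman} showed that a geometric hypothesis rules these out:

\begin{mainthm}[\ref{thm: prod}]
Let $I,J\subseteq S$ be homogeneous ideals such that the subscheme of $\PP^n$ defined by $I+J$ is finite, possibly empty. Then $\reg(IJ)\leq \reg(I)+\reg(J)$.
\end{mainthm}

\noindent Our purpose is to prove this in about a page, starting from the definition of regularity.

The inequality grew out of the bound $\reg(I^r)\leq r\reg(I)$ for $\dim(S/I)\leq 1$, found in \cite{chandler} and \cite{ggp}. Conca and Herzog \cite{conca-herzog} treated the product of such an ideal with a module. Sidman's proof adapts a lemma of Gruson, Lazarsfeld, and Peskine \cite{glp} to bound the regularity of the product of the ideal sheaves, and then compares $IJ$ with its saturation. Caviglia \cite{caviglia} carried this technique over to modules, and his is the simplest earlier proof that we know. He bounds the regularity of a tensor product by following degree bounds on local cohomology through the cycles and boundaries of a complex, using Grothendieck's vanishing theorem to discard the homology, and then passes from $J/IJ$ to $IJ$. Eisenbud, Huneke, and Ulrich \cite{ehu} bounded the regularity of all the Tor modules by means of a spectral sequence and local duality. Further extensions appear in \cite{chardin} and \cite{nguyen}.

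Each of these proofs of Sidman's theorem relies on the equivalence between the definitions of regularity by syzygies and by cohomology \cite{eisenbud-goto}, \cite{bayer-mumford}. We dispense with that equivalence, and with all intermediate bounds on regularity. We map the tensor product of the resolutions of $I$ and $J$ to the minimal resolution of $IJ$ and form the mapping cone. The dual of the cone is exact in positions $0,\ldots,n$, for reasons that do not involve the grading. The last syzygy of $IJ$ whose degree is too large would contradict this exactness.

The ingredients are classical. Lemma \ref{lem: dual} is a form of the acyclicity lemma of Peskine and Szpiro \cite{peskine-szpiro}, and we prove it by the induction familiar from Rees's theorem on grade \cite{rees}. Looking at the coefficient of a last syzygy of excessive degree is the usual way to detect regularity in $\ext(M,S)$; see \cite[Proposition 20.16]{eisenbud}. The dual of a tensor product of resolutions is already used in \cite{ehu}, which is the earlier argument closest to ours. What we add is the observation that the first two devices, when applied to the cone, make up a complete proof.

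In \S 1 we fix definitions and prove Lemma \ref{lem: dual} and Theorem \ref{thm: prod}. In \S 2, which is not needed for the theorem, we apply the same argument to larger intersections and to tensor products.

\section{On syzygies and products}

This section contains the whole proof. All complexes $D$ below are bounded, have differential $\partial\colon D_j\to D_{j-1}$, and satisfy $D_j=0$ for $j<0$. For a complex of modules over a ring $R$ we put $D^*=\Hom_R(D,R)$. Thus $H^i(D^*)=0$ means that every $R$-linear map $\lambda\colon D_i\to R$ with $\lambda\partial=0$ has the form $\mu\partial$ for some $R$-linear map $\mu\colon D_{i-1}\to R$.

\begin{defin}
Let $M$ be a finitely generated graded $S$-module and let $E$ be its minimal graded free resolution, so that $\partial E\subseteq \mm E$. Choose a homogeneous basis of each $E_i$. The regularity $\reg(M)$ is the maximum of $\deg(e)-i$ over all $i$ and all basis elements $e$ of $E_i$. We set $\reg(0)=-\infty$.
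\end{defin}

Besides the formal properties of complexes, we use two textbook facts about $S$.

\begin{itemize}
\item[(a)] Every finitely generated graded $S$-module has a minimal free resolution of length at most $n+1$. This is Hilbert's syzygy theorem \cite[Theorem 1.13]{eisenbud}. Applied to a quotient of $S$, it shows that the minimal resolution of a homogeneous ideal has length at most $n$.
\item[(b)] A proper ideal of $S$ of codimension $c$ contains a regular sequence of length $c$, because $S$ is Cohen-Macaulay \cite[\S 18.2]{eisenbud}.
\end{itemize}

We need one lemma, in which no grading appears.

\begin{lem}\label{lem: dual}
Let $D$ be a complex of finitely generated free modules over a commutative ring $R$, with $H_0(D)=0$. Let $i\geq 0$, and suppose that $f_1,\ldots,f_i$ is a regular sequence in $R$ such that each localization $D_{f_j}$ is exact. Then $H^i(D^*)=0$.
\end{lem}

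\begin{proof}
For $i=0$ we have $H^0(D^*)=\Hom_R(H_0(D),R)=0$. Let $i>0$. Each $D_{f_j}$ is a bounded exact complex of free modules, so it splits, and it stays exact when we dualize it or reduce it modulo $f_1$. Induction therefore applies to the complex $D/f_1D$ over $R/(f_1)$ and the sequence $f_2,\ldots,f_i$, and gives $H^{i-1}(D^*/f_1D^*)=0$. The long exact sequence of
\[
0\longrightarrow D^*\xrightarrow{\ f_1\ } D^*\longrightarrow D^*/f_1D^*\longrightarrow 0
\]
now shows that multiplication by $f_1$ is injective on $H^i(D^*)$. Hence $H^i(D^*)$ embeds in its localization $H^i(D^*)_{f_1}=H^i((D_{f_1})^*)=0$.
\end{proof}

\begin{thm}[Sidman]\label{thm: prod}
Let $I,J\subseteq S$ be homogeneous ideals such that the subscheme of $\PP^n$ defined by $I+J$ is finite, possibly empty. Then $\reg(IJ)\leq \reg(I)+\reg(J)$.
\end{thm}

\begin{proof}
We may assume that $I$ and $J$ are nonzero and proper. Put $m=\reg(I)+\reg(J)$, and let $F$, $G$, and $E$ be the minimal free resolutions of $I$, $J$, and $IJ$. The $j$th term of the complex $C=F\otimes_S G$ is generated in degrees at most $m+j$. Since $C$ is free and $E$ is a resolution, the multiplication map $H_0(C)=I\otimes_S J\to IJ$ lifts to a degree-preserving map of complexes $\phi\colon C\to E$. Let $D$ be its mapping cone:
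\[
D_j=E_j\oplus C_{j-1},\qquad \partial(u,v)=(\partial u+\phi v,\,-\partial v).
\]

Multiplication maps onto $IJ$, so $H_0(D)=0$. If a prime $\pp$ does not contain $I+J$, then $I_\pp$ or $J_\pp$ equals $S_\pp$, so $F_\pp$ or $G_\pp$ is homotopy equivalent to $S_\pp$. Then $C_\pp$ resolves $(IJ)_\pp$ and $\phi_\pp$ is an isomorphism on homology, which means that $D_\pp$ is exact. Hence $D_f$ is exact for every $f\in I+J$. By hypothesis $\codim(I+J)\geq n$, so (b) and Lemma \ref{lem: dual} give
\begin{equation}\label{eq: exact}
H^i(D^*)=0\qquad\text{for } 0\leq i\leq n.
\end{equation}

Suppose that $\reg(IJ)>m$. Take the largest $i$ for which $E_i$ has a basis element $e$ of degree $d>m+i$. By (a), $i\leq n$. Let $\lambda\colon D_i\to S$ send $(u,v)$ to the coefficient of $e$ in $u$; this map lowers degrees by $d$. We claim that $\lambda\partial$ vanishes on $D_{i+1}=E_{i+1}\oplus C_i$. The generators of $C_i$ have degree less than $d$, so they go to zero. The basis elements of $E_{i+1}$ have degree at most $m+i+1\leq d$ by the choice of $i$, so they go to constants. These constants lie in $\mm$ because $E$ is minimal, so they too are zero, and the claim holds. By \eqref{eq: exact} we can now write $\lambda=\mu\partial$. Since $\partial e\in\mm E_{i-1}$, we obtain
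\[
1=\lambda(e,0)=\mu(\partial e,0)\in\mm,
\]
which is a contradiction.
\end{proof}

\section{Larger intersections and tensor products}

The last paragraph of the proof requires only that $D^*$ be exact in the positions where $E$ is nonzero. The ideals may therefore have more common zeros, provided that the resolution of their product is correspondingly shorter:

\begin{cor}\label{cor: codim}
Let $I$ and $J$ be nonzero proper homogeneous ideals of $S$. If the projective dimension of the module $IJ$ is at most $\codim(I+J)$, then $\reg(IJ)\leq\reg(I)+\reg(J)$.
\end{cor}

\begin{proof}
Replace $n$ by $\codim(I+J)$ in the proof of Theorem \ref{thm: prod}, and use the hypothesis in place of (a).
\end{proof}

\rmk The bound on the projective dimension cannot be raised by one. In $k[a,b,c,d]$ let $I=(b,c)$ and $J=(a^2b,abc,bcd,cd^2)$, so that $\codim(I+J)=2$. By \cite[Example 2.1]{conca-herzog}, these ideals have regularities $1$ and $3$, while $IJ$ has projective dimension $3$ and regularity $5$.

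\bigskip

The resolution of a module can be one step longer than that of an ideal. For a tensor product, however, the dual of the cone is exact for one more step, and we recover the bound of \cite[Corollary 3.4]{caviglia}. Caviglia states the hypothesis for $\tor_1$ alone, which he notes is equivalent to the one below by the rigidity of Tor.

\begin{prop}[Caviglia]\label{prop: tensor}
Let $M$ and $N$ be nonzero finitely generated graded $S$-modules with $\dim\tor_j^S(M,N)\leq 1$ for all $j\geq1$. Then $\reg(M\otimes_S N)\leq\reg(M)+\reg(N)$.
\end{prop}

\begin{proof}
Let $C$ be the tensor product of the minimal resolutions of $M$ and $N$, let $E$ be the minimal resolution of $M\otimes_S N$, and let $D$ be the cone of a degree-preserving map $C\to E$ lifting the identity. Then $H_0(D)=H_1(D)=0$, and $H_{j+1}(D)\cong\tor_j^S(M,N)$ for $j\geq 1$. By (b), there is a regular sequence $f_1,\ldots,f_n$ annihilating all of this homology, so each $D_{f_j}$ is exact.

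The surjection $D_1\to D_0$ splits, so its kernel $Z$ is graded and projective, hence free. Let $D'$ be the complex $\cdots\to D_3\to D_2\to Z$, with $Z$ in position zero. Then $D$ is the direct sum of a shift of $D'$ and a split exact complex. Lemma \ref{lem: dual} applies to $D'$ and gives $H^i(D^*)\cong H^{i-1}((D')^*)=0$ for $i\leq n+1$. Since $E$ has length at most $n+1$ by (a), the last paragraph of the proof of Theorem \ref{thm: prod} applies with $m=\reg(M)+\reg(N)$.
\end{proof}

\end{document}
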